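# Separating Intermittency from Persistent Periodicities in the Wavelet Analysis of Cycle-to-Cycle Pressure Variations

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A burst in a wavelet power spectrum may be a true transient, or it may come from noise or from beats between oscillations that never stop. We give a test that separates these cases on a record of any length. Its false-alarm probability is bounded for every superposition of sinusoids with independent uniform phases, whatever their number, amplitudes and frequencies, together with any stationary Gaussian noise. The test rests on a new inequality: for an analytic wavelet, the local power exceeds $\kappa u$ times its observed time average with probability at most $ue^{1-u}$. For the ordinary average $\kappa=2$, and no smaller constant is possible. As a consequence, Fourier surrogates of the coefficient series can turn a small nominal level $\alpha$ into a true level of roughly $\sqrt\alpha$. Geometric weighting brings $\kappa$ arbitrarily close to 1, and the test then reaches the detection limit for white noise of known variance. The results are theoretical, and no engine data are reanalyzed.

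## 1. Introduction

The peak pressure in a spark ignition engine changes from one cycle to the next, for reasons that are partly deterministic and partly random [1]. Sen, Litak, Taccani and Radu [2] studied these changes at six loads with a Morlet wavelet transform. They reported long and intermediate periodicities that persist and short ones that come and go, and they suggested using this information for engine control. Their evidence consists of pointwise 5% contours [3] and plots of scale-averaged power. Stationary noise also produces such patches [4], and so do beats between steady oscillations.

Later methods address parts of this difficulty. Areawise, geometric and cumulative tests [4, 5] account for the clustering of false patches, and Bayesian fitting [6] allows more flexible backgrounds, but all of these need a model of the noise spectrum. Bootstrap methods for time-frequency representations [7, 8] are justified asymptotically under weak dependence. Phase-randomized surrogates [9, 10] need no spectral model, but they treat the record as circular, and their level can otherwise be wrong [11]. Tail bounds for self-normalized sums, which go back to Efron [12], apply when the sinusoids are orthogonal over the record. For arbitrary frequencies there are deterministic bounds on the ratio of peak to mean power [13, 14], but these grow with the number, or effective number, of components.

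This paper gives a bound that depends on neither the number of components, their amplitudes, their spacing, nor the record length. We know of no earlier bound of this kind. We find its best constant for the ordinary time average, show how a different average removes the resulting loss, and derive a simultaneous test for finite, real-valued records.

## 2. Data Model

Let $x_0,\dots,x_N$ be the maximum pressures in successive cycles. A signal made only of persistent periodicities has the form

$$x_n=\bar x+\sum_{k=1}^m a_k\cos(\omega_kn+\phi_k),\qquad 0\le\omega_k\le\pi, \tag{1}$$

where the phases $\phi_k$ are independent and uniform. The other parameters are arbitrary, and they may be random if they are independent of the phases.

We remove the mean by taking differences $y_n=x_n-x_{n-1}$. With $\zeta_k=e^{i\phi_k}$ and suitable complex $c_k$,

$$y_n=\operatorname{Re}\sum_{k=1}^m c_k\zeta_ke^{i\omega_kn}. \tag{2}$$

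We call the record *persistent* if the law of $(y_1,\dots,y_N)$ has the form (2) or is a weak limit of such laws. This is our null hypothesis.

Discretizing the spectral measure and taking Rayleigh amplitudes shows that every stationary Gaussian sequence is persistent. So is its sum with any independent signal (1). The amplitudes may be fixed, so the class is larger than the Gaussian one.

## 3. Wavelet Analysis

A *filter* is a finitely supported function $\psi:\mathbb Z\to\mathbb C^q$. Its coefficients, frequency response and *leakage* are

$$W_n=\sum_j y_{n+j}\psi(j),\qquad H(\omega)=\sum_j\psi(j)e^{i\omega j},\qquad \eta=\max_{0\le\omega\le\pi}\|H(-\omega)\|. \tag{3}$$

For $q=1$, $\|W_n\|^2$ is the wavelet power at one scale. If the components of $\psi$ are weighted wavelets at several scales, it is the scale-averaged power used in [2].

Substituting (2) gives $W_n=F_n+G_n$, where

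$$F_n=\sum_k\zeta_ke^{i\omega_kn}v_k,\qquad G_n=\tfrac12\sum_k\bar c_k\bar\zeta_ke^{-i\omega_kn}H(-\omega_k), \tag{4}$$

and $v_k=\frac12c_kH(\omega_k)$. An ideal analytic wavelet has $G_n=0$. We treat $F_n$ first and restore $G_n$ in Theorem 3.

For weights $w_n\ge0$ with sum 1, write

$$\langle F\rangle^2=\sum_nw_n\|F_n\|^2,\qquad R_t=\|F_t\|^2/\langle F\rangle^2 .$$

We use two kinds of window at cycle $t$, each with its own constant $\kappa$.

* A **flat window** has $w_n=1/L$ on any $L$ consecutive cycles that include $t$. Then $R_t$ is Farge's local intermittency measure [15]. We set $\kappa=2$.
* A **geometric window** has $w_{t+j}$ proportional to $(1-1/\tau)^j$ for $0\le j<L$, where $\tau>1$. Its mirror image about $t$, and any mixture of the two, are also allowed. We set $\kappa=1+2\tau/L$.

The difficulty in bounding $R_t$ is that close frequencies can cancel over most of the window, so that the denominator is small just when the numerator is large. Two lemmas control this. For a positive semidefinite matrix $B$, written $B\succeq0$, define

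$$d(B)=\operatorname{tr}B(I+B)^{-1},\qquad D(B)=\log\det(I+B),\qquad \Lambda(B)=\max\{d(B),D(B)/2\}.$$

Let $\zeta=(\zeta_1,\dots,\zeta_m)^{\mathsf T}$, and let an asterisk denote the conjugate transpose.

**Lemma 1.** *If $B\succeq0$ and the matrix $V$ satisfies $\operatorname{tr}V(I+B)^{-1}V^*<1$, then*

$$\mathbb E\exp\left(\|V\zeta\|^2-\zeta^*B\zeta\right)\le\frac{e^{-\Lambda(B)}}{1-\operatorname{tr}V(I+B)^{-1}V^*}. \tag{5}$$

*Proof.* We need two known bounds [16, 17] for the ratio $A=I_1/I_0$ of modified Bessel functions:

$$1-A(x)^2\ge A(x)/x,\qquad 1-A(x)^2\ge4A(x)^2/x^2\qquad(x>0). \tag{6}$$

The first holds because $A'=1-A^2-A/x$ and $A=(\log I_0)'$ is increasing. For the second, put $s=\sqrt{4+x^2}$ and $\tilde A=x/s$. Then $\tilde A'-(1-\tilde A^2-\tilde A/x)=(s-2)^2/s^3\ge0$. Hence $x(\tilde A-A)\exp\int_0^x(\tilde A+A)$ is nondecreasing and starts at zero. So $A\le\tilde A$, which is the second bound.

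Consider first a single phase. For $\lambda>0$ let

$$\Psi(\lambda)=\min_{z\in\mathbb C}\left[-\log\mathbb E e^{-\lambda|\zeta_1-z|^2}\right]=\min_{\rho\ge0}\left[\lambda+\lambda\rho^2-\log I_0(2\lambda\rho)\right].$$

This is a minimum of concave functions, so it is concave. Also $\Psi(1)=1$, since $I_0(2\rho)\le e^{\rho^2}$. A minimizer satisfies $\rho=A(2\lambda\rho)$, so $\Psi'(\lambda)=1-\rho^2$ wherever the derivative exists.

If $\rho=0$, this derivative is 1. If $\rho>0$, we use (6) at $x=2\lambda\rho$, where $A/x=1/(2\lambda)$. In both cases $\Psi'\ge\max\{\lambda^{-2},(2\lambda)^{-1}\}$ for $\lambda\ge1$. Integration gives, for all $z$ and all $\lambda\ge1$,

$$\mathbb E e^{1-\lambda|\zeta_1-z|^2}\le\exp\left(-\max\{1-1/\lambda,\ \tfrac12\log\lambda\}\right). \tag{7}$$

Now factor $I+B=T^*\operatorname{diag}(\lambda_k)T$, with $T$ unit lower triangular. For $b\in\mathbb C^m$, completing the square and using $\|\zeta\|^2=m$ gives

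$$2\operatorname{Re}b^*\zeta-\zeta^*B\zeta=b^*(I+B)^{-1}b+\sum_k\left(1-\lambda_k|\zeta_k-z_k|^2\right),$$

where $z_k$ depends only on $\zeta_1,\dots,\zeta_{k-1}$.

The factorization shows that $1/\lambda_k\le[(I+B)^{-1}]_{kk}\le1$. Therefore $\lambda_k\ge1$ and $\sum_k(1-1/\lambda_k)\ge d(B)$, while $\sum_k\log\lambda_k=D(B)$. Applying (7) to $\zeta_m,\zeta_{m-1},\dots,\zeta_1$ in turn, we obtain

$$\mathbb E\exp\left(2\operatorname{Re}b^*\zeta-\zeta^*B\zeta\right)\le\exp\left(b^*(I+B)^{-1}b-\Lambda(B)\right).$$

Finally put $b=V^*\xi$ and average over an independent standard complex Gaussian vector $\xi$. The left side becomes that of (5). The right side becomes $e^{-\Lambda(B)}/\det(I-X)$, with $X=V(I+B)^{-1}V^*$, and $\det(I-X)\ge1-\operatorname{tr}X$. ∎

Take $B=0$, scale $V$ so that $\operatorname{tr}VV^*=1-1/u$, and use Markov's inequality. This gives, for any $V\ne0$, the familiar bound

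$$\mathbb P\left(\|V\zeta\|^2\ge u\,\mathbb E\|V\zeta\|^2\right)\le ue^{1-u}\qquad(u\ge1). \tag{8}$$

The second lemma uses invariance under time shifts. The quantity it bounds is a ridge leverage score, and shift arguments for such scores appear in [13]. The view of $D(B)$ as accumulated estimation error goes back to Duncan [18].

**Lemma 2.** *Let $U$ be unitary, $C_0\succeq0$, $C_n=U^{-n}C_0U^n$, $B=\sum_nw_nC_n$ and $g=\operatorname{tr}C_t(I+B)^{-1}$. Then*

$$g\le D(B)\ \ \text{(flat window)},\qquad g\le d(B)+\frac{\tau}{L}D(B)\ \ \text{(geometric window)}. \tag{9}$$

*In both cases $g\le\kappa\Lambda(B)$.*

*Proof.* As functions of $B$, $g$ is convex and $d$ and $D$ are concave. Both inequalities therefore survive mixing of weights. A flat window is a mixture of two half-windows that start at $t$, run in opposite directions, and have weights proportional to $(\frac12,1,\dots,1)$. After a shift, and replacing $U$ by $U^{-1}$ if necessary, it suffices to treat $t=0$ with weights on $n\ge0$.

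Define the increment

$$J(X,C)=D(X+C)-D(X)=\log\det\left(I+C^{1/2}(I+X)^{-1}C^{1/2}\right).$$

It is nonincreasing in $X$, and $J(sX,sC)$ is nondecreasing in $s>0$. It is unchanged when both arguments are conjugated by $U$.

*Half-window.* Here $B=P+\frac c2C_0$, with $P=c(C_1+\dots+C_l)$ and $c=1/(l+\frac12)$. Let $\mu_i$ be the eigenvalues of $c(I+P)^{-1/2}C_0(I+P)^{-1/2}$. Then $cg=\sum_i\mu_i/(1+\mu_i/2)$. Elementary bounds on the logarithm give

$$J(P,cC_0)=\sum_i\log(1+\mu_i)\ge cg,\qquad J(P,\tfrac c2C_0)=\sum_i\log(1+\mu_i/2)\ge cg/2.$$

Build $P$ by adding $cC_l,\dots,cC_1$ in that order. After a shift, the increment from $cC_j$ is $J(c(C_1+\dots+C_{l-j}),cC_0)$, which is at least $J(P,cC_0)$. Hence $D(B)\ge(l+\frac12)cg=g$.

*Geometric window.* Here $w_j=cp^j$, with $p=1-1/\tau$ and $1/c\le\tau$. Build $B$ in the order $j=0,\dots,L-1$. After a shift, the $j$th increment is

$$J\Big(w_j\sum_{i=1}^jp^{-i}C_{-i},\ w_jC_0\Big),$$

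which is nonincreasing in $j$. With $B'=B-w_{L-1}C_{L-1}$, the last increment therefore satisfies $\Delta=D(B)-D(B')\le D(B)/L$.

Let $\beta_i$ and $\beta_i'$ be the eigenvalues of $B$ and $B'$ in decreasing order. The trace of a product of Hermitian matrices is at least the sum of the products of their oppositely ordered eigenvalues. Together with $1-1/x\le\log x$, this gives

$$\operatorname{tr}U^{-1}B'U(I+B)^{-1}\ge\sum_i\frac{\beta_i'}{1+\beta_i}=d(B)-\sum_i\left(1-\frac{1+\beta_i'}{1+\beta_i}\right)\ge d(B)-\Delta .$$

Multiply the identity $B=cC_0+pU^{-1}B'U$ by $(I+B)^{-1}$ and take traces. We get $d(B)\ge cg+p(d(B)-\Delta)$. So $cg\le d(B)/\tau+D(B)/L$, and (9) follows. ∎

## 4. Results

Our main result bounds the local power by its own observed average.

**Theorem 1.** *Let $F_n$ be as in (4), with any $m$, any real frequencies and any $v_k\in\mathbb C^q$. For every flat or geometric window at $t$ and every $u\ge1$,*

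$$\mathbb P\left(\|F_t\|^2>\kappa u\langle F\rangle^2\right)\le ue^{1-u}. \tag{10}$$

*Proof.* We may take $u>1$. Write $F_n=V_n\zeta$, where $V_n=V_0U^n$ and $U=\operatorname{diag}(e^{i\omega_k})$. Put $C_n=V_n^*V_n$ and $B=\sum_nw_nC_n$, so that $\langle F\rangle^2=\zeta^*B\zeta$. The function

$$g(\gamma)=\gamma\operatorname{tr}C_t(I+\gamma B)^{-1},\qquad\gamma\ge0,$$

is continuous and vanishes at zero. Lemma 2, applied to $\gamma C_0$, gives $g(\gamma)\le\kappa\Lambda(\gamma B)$.

Suppose $g(\gamma)=\kappa(u-1)$ for some $\gamma$. By Markov's inequality and Lemma 1, the probability in (10) is at most

$$\mathbb E\exp\left(\frac{\gamma}{\kappa u}\|F_t\|^2-\gamma\langle F\rangle^2\right)\le\frac{e^{-g(\gamma)/\kappa}}{1-g(\gamma)/(\kappa u)}=ue^{1-u}.$$

Otherwise $g(\gamma)<\kappa u$ for all $\gamma$, which implies $\gamma C_t\preceq\kappa u(I+\gamma B)$. Dividing by $\gamma$ and letting $\gamma\to\infty$ gives $C_t\preceq\kappa uB$, so the event is empty. ∎

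If the $\zeta_k$ were complex Gaussian, (5) would hold with $D$ in place of $\Lambda$, and the flat window would have $\kappa=1$. With fixed amplitudes the factor 2 cannot be removed.

**Theorem 2.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that the following holds for all large $K$. There are a scalar sum $F_n$, with equal amplitudes and equally spaced frequencies, and a flat window $0\le n<L$ with $L\le C_\varepsilon K$, for which*

$$\mathbb P(R_0>K)\ge e^{-(1/2+\varepsilon)K}. \tag{11}$$

*Hence (10) fails for flat windows with any $\kappa<2$.*

*Proof.* For $b>1$ define

$$\varphi(\nu)=\left(\frac{\nu}{1-\nu}\right)^{ib/\pi},\qquad f(t)=\int_0^1\varphi(\nu)e^{2\pi i\nu t}\,d\nu .$$

Since $|\varphi|=1$, we have $\int|f|^2=1$. Euler's beta integral gives $f(0)=b/\sinh b$. We use the classical finite Hilbert transform [19]

$$\frac{i}{\pi}\,\mathrm{p.v.}\!\int_0^1\frac{\varphi(\nu)}{\nu-\nu'}\,d\nu=\frac1{\sinh b}-\varphi(\nu')\coth b\qquad(0<\nu'<1).$$

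Integrate this against $\overline{\varphi(\nu')}$. By Plancherel's theorem the left side becomes $\int\operatorname{sgn}(t)|f(t)|^2dt$. Therefore

$$\int_0^\infty|f|^2=\frac12\left(1-\coth b+\frac b{\sinh^2b}\right)<E_b:=\frac b{2\sinh^2b}.$$

Choose an integer $l$, and then an integer $h$, so large that

$$1-\frac1h\sum_{n=-lh}^{-1}|f(n/h)|^2<E_b. \tag{12}$$

For $m>l$ put $\nu_k=(k-\frac12)/m$, $L=(m-l)h$ and $F_n=m^{-1}\sum_k\zeta_ke^{2\pi i\nu_kn/h}$. Orthogonality over $mh$ consecutive cycles gives, for arbitrary complex $\zeta_k$,

$$\frac1h\sum_{n=-lh}^{L-1}|F_n|^2=\frac1m\sum_k|\zeta_k|^2. \tag{13}$$

First take $\zeta_k=\varphi(\nu_k)$. For each fixed $n$, $F_n$ is a Riemann sum that tends to $f(n/h)$ as $m\to\infty$. By (12) and (13), for large $m$,

$$|F_0|\ge\frac b{\sinh b}-e^{-b},\qquad\Big(\frac1h\sum_{n=0}^{L-1}|F_n|^2\Big)^{1/2}\le\sqrt{E_b}.$$

Now let each $\zeta_k$ lie within angle $e^{-b}$ of $\varphi(\nu_k)$. This event has probability $(e^{-b}/\pi)^m$. On it, both left sides change by at most $e^{-b}$, the second by (13). Since $e^{-b}\le1/(2\sinh b)$,

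$$R_0\ge(m-l)\Gamma_b,\qquad\Gamma_b=\frac{(b-1)^2}{\left(\sqrt{b/2}+1/2\right)^2}.$$

Take $m=\lfloor K/\Gamma_b\rfloor+l+1$. Then $\mathbb P(R_0>K)\ge e^{-m(b+\log\pi)}$. As $b\to\infty$, $(b+\log\pi)/\Gamma_b\to1/2$. Fixing $b$ large proves (11). ∎

This example also shows how far surrogates can fail. Randomize the discrete Fourier phases of $F_0,\dots,F_{L-1}$ and use the statistic $\max_tR_t$. Randomization preserves $\langle F\rangle$, so by (8) a surrogate reaches $K$ with probability at most $\alpha=LKe^{1-K}$. The surrogate test of nominal level $\alpha$ therefore rejects whenever $R_0>K$. By (11), its true level is at least $\alpha^{1/2+2\varepsilon}$ for large $K$. Yet the window falls short of a full period of $|F_n|$ by only $lh$ cycles, a number that does not grow with $K$.

We now return to a real record and to filters of finite length. Fix in advance $M$ tests, each consisting of a filter, a cycle $t$ and a window at $t$. Every coefficient used must be computable from the record without padding. Let $\eta$ be the largest leakage among the filters, and put

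$$S^2=\frac1N\sum_{n=1}^Ny_n^2,\qquad r=\frac{\eta S\sqrt{2u}}{\delta},$$

where $u\ge1$ and $0<\delta\le0.1$. A test *flags a burst* if

$$\|W_t\|-r>\sqrt{\kappa u}\,\left(\langle W\rangle+r\right). \tag{14}$$

**Theorem 3.** *For every persistent record, the probability that any of the $M$ tests flags a burst is at most*

$$Mue^{1-u}\left(1+2e^{-u}\right)+4\delta\log(1/\delta). \tag{15}$$

*Proof.* The set of records with a flag is open, so the bound passes to weak limits. After conditioning, we may assume (2) with fixed $c_k$ and $\omega_k$. Put $\sigma^2=\mathbb Ey_1^2=\frac12\sum_k|c_k|^2$. The case $\sigma=0$ is trivial.

We first show that $S$ is rarely much smaller than $\sigma$. By Markov's inequality, Jensen's inequality and stationarity,

$$\mathbb P(S\le\delta\sigma)\le e^{1/2}\,\mathbb E\exp\left(-y_1^2/(2\delta^2\sigma^2)\right).$$

The law of $Y=\sum_kc_k\zeta_k$ is rotation invariant. So $y_1$ has the law of $|Y|\cos\theta$, with $\theta$ uniform and independent of $Y$. Also $4\cos^2\theta$ has the law of $|\zeta_1+\zeta_2|^2$. Lemma 1 with $V=0$ and $B$ of rank one gives, for $a\ge0$,

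$$\mathbb Ee^{-a\cos^2\theta}\le(1+a/2)^{-1/2}=\mathbb Ee^{-aZ^2/4},\qquad\mathbb Ee^{-a|Y|^2}\le(1+2a\sigma^2)^{-1/2},$$

where $Z$ is standard normal. Apply these in turn and split the last expectation at $|Z|=1$. For $\delta\le0.1$ we obtain

$$\mathbb P(S\le\delta\sigma)\le2\delta e^{1/2}\,\mathbb E(4\delta^2+Z^2)^{-1/2}\le2\delta e^{1/2}\left(\sqrt{2/\pi}\,\operatorname{arsinh}\frac1{2\delta}+0.32\right)\le4\delta\log\frac1\delta .$$

Next, for each test, $\|G_t\|^2+\langle G\rangle^2$ has the form $\|V\bar\zeta\|^2$ and has mean at most $\eta^2\sigma^2$. By (8), it exceeds $2u\eta^2\sigma^2$ with probability at most $2ue^{1-2u}$.

Outside these exceptional events, $\|G_t\|\le r$ and $\langle G\rangle\le r$. The triangle inequality then shows that (14) implies $\|F_t\|^2>\kappa u\langle F\rangle^2$. Theorem 1 and a union bound give (15). ∎

On long records this protection costs nothing to first order. Let $M\to\infty$, $u=\log M+2\log\log M$ and $\delta\to0$, and use geometric windows with $\tau/L\to0$. Then (15) tends to zero.

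Suppose that at one test, with a scalar filter, $W_n=Q_n+W_n^0$. Here $Q_n$ comes from a deterministic burst, and $W_n^0$ from a background with $\mathbb E|W_t^0|^2=v$.

**Theorem 4.** *Fix $0<\varepsilon<1$.*

*(a) Assume that $\langle W^0\rangle^2/v\to1$ and $r^2/v\to0$ in probability, and that the burst is short in the sense that $u\langle Q\rangle^2/|Q_t|^2\to0$. If $|Q_t|^2\ge(1+\varepsilon)v\log M$, then the burst is flagged with probability tending to one.*

*(b) Let the background of $y$ be Gaussian white noise of known variance $\sigma^2$. Choose the phase of $\psi$ so that $\|\operatorname{Re}\psi\|_2^2\ge\|\psi\|_2^2/2$. Let the burst be $a\operatorname{Re}\psi(n-t)$, with $t$ uniform over $M^{1-o(1)}$ positions whose bursts have disjoint supports. If $|Q_t|^2\le(1-\varepsilon)v\log M$, then the two error probabilities of any test sum to at least $1-o(1)$.*

*Proof.* (a) Divide (14) by $|Q_t|$. The left side tends to 1 in probability. Since $\langle W\rangle\le\langle W^0\rangle+\langle Q\rangle$ and $\kappa u\sim\log M$, the right side is at most $(1+\varepsilon)^{-1/2}$ plus a term tending to zero in probability.

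(b) The normalized projections of $y$ on the possible bursts are sufficient statistics. They are independent standard normal variables, one of which is shifted by $\mu=a\|\operatorname{Re}\psi\|_2/\sigma$ if a burst is present. We have $|Q_t|\ge|a|\,\|\operatorname{Re}\psi\|_2^2$ and $v=\sigma^2\|\psi\|_2^2$. Hence

$$\mu^2\le2|Q_t|^2/v\le2(1-\varepsilon)\log M .$$

It is known that if one of $M'$ such variables, chosen uniformly, is shifted by $\mu$ with $\limsup\mu^2/(2\log M')<1$, then the errors of every test sum to at least $1-o(1)$ [20]. ∎

To make the test concrete, take the Morlet filter

$$\psi_s(j)=\frac1{s\sqrt{2\pi}}\exp\left(-\frac{i\omega_0j}s-\frac{j^2}{2s^2}\right),\qquad|j|\le\lceil\omega_0s\rceil .$$

By Poisson summation, its untruncated response is $\sum_{l\in\mathbb Z}\exp\left(-\frac12(s(\omega+2\pi l)-\omega_0)^2\right)$. Truncation changes this by at most $\mathbb P(|Z|>\omega_0)$.

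Both parts of Theorem 4 can apply to the same problem. Take the white-noise model of part (b) with $|Q_t|^2/v$ of order $\log N$, and test at every available cycle. Choose $\omega_0=s=\log N$, $\delta=1/N$, $\tau=\sqrt N$ and $L=\lfloor N/3\rfloor$. Then $\eta=O(e^{-\omega_0^2/2})$. The variance of $\langle W^0\rangle^2/v$ and the ratio $\langle Q\rangle^2/|Q_t|^2$ are both $O(\omega_0^2/\tau)$. So the assumptions of part (a) hold, and the detection limit $|Q_t|^2=v\log M$ is attained.

Finally, consider the setting of [2], with $\omega_0=6$ and 960 cycles. For $s\ge4$, the untruncated response on $[-\pi,0]$ is below $1.6\times10^{-8}$ and the truncation error is below $2\times10^{-9}$. Thus $\eta<2\times10^{-8}$, and the same holds for power averaged over such scales with weights summing to 1.

For one band, take a flat window, $M\le960$, $u=13.6$ and $\delta=10^{-4}$. Then (15) is below 0.048 and $r<0.0011\,S$. Apart from this small allowance, a peak of scale-averaged power above **27.2 times its time average** is significant at the 5% level, simultaneously over all cycles and against every persistent signal.

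## 5. Discussion and Conclusion

We have replaced the visual identification of intermittency in [2] by a test whose error bound holds at every record length and needs no background spectrum. With the ordinary time average, steady oscillations of fixed amplitude double the Gaussian threshold at small significance levels, and Theorems 1 and 2 show that the factor is exactly 2. A geometric average removes this loss on long records.

A flag means that the record is not a sum of independently phased steady oscillations and stationary Gaussian noise. It does not identify the mechanism. Misfires, a change in operating conditions, or phase-locked harmonics could each produce one.

The test also has limits. If the power stays at its peak value for $T$ cycles of a flat window of length $L$, then $R_t\le L/T$. With 960 cycles, the threshold above can therefore certify only events shorter than about 35 cycles, and the long-period bands in [2] would need longer records. Periods between two and about four cycles require a larger $\omega_0$ to keep the leakage small. At period two the positive and negative frequencies coincide, so the test remains valid but loses its power.

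The pressure records of [2] were not available to us, and we make no claim about which loads show true intermittency. Applying (14) to those records would show whether their strongest short-period bursts exceed what persistent oscillations can explain.

## References

1. C. S. Daw, M. B. Kennel, C. E. A. Finney, F. T. Connolly, Phys. Rev. E 57 (1998) 2811.
2. A. K. Sen, G. Litak, R. Taccani, R. Radu, Wavelet analysis of cycle-to-cycle pressure variations in an internal combustion engine, arXiv preprint (2006).
3. C. Torrence, G. P. Compo, Bull. Amer. Meteor. Soc. 79 (1998) 61.
4. D. Maraun, J. Kurths, M. Holschneider, Phys. Rev. E 75 (2007) 016707.
5. J. A. Schulte, Nonlin. Processes Geophys. 26 (2019) 91.
6. S. Feng, L. Li, D. Yuan, arXiv:2605.23587 (2026).
7. J. Yang, Z. Zhou, Spectral inference under complex temporal dynamics, arXiv:1812.07706.
8. H.-T. Wu, Z. Zhou, arXiv:2506.00779 (2025).
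9. J. Theiler, S. Eubank, A. Longtin, B. Galdrikian, J. D. Farmer, Physica D 58 (1992) 77.
10. T. Schreiber, A. Schmitz, Physica D 142 (2000) 346.
11. E. Mammen, S. Nandi, T. Maiwald, J. Timmer, Int. J. Bifurcation Chaos 19 (2009) 403.
12. B. Efron, J. Amer. Statist. Assoc. 64 (1969) 1278.
13. H. Avron, M. Kapralov, C. Musco, C. Musco, A. Velingker, A. Zandieh, A universal sampling method for reconstructing signals with simple Fourier transforms, arXiv:1812.08723.
14. T. Erdélyi, C. Musco, C. Musco, Fourier sparse leverage scores and approximate kernel learning, arXiv:2006.07340.
15. M. Farge, Annu. Rev. Fluid Mech. 24 (1992) 395.
16. D. E. Amos, Math. Comp. 28 (1974) 239.
17. H. C. Simpson, S. J. Spector, Quart. Appl. Math. 42 (1984) 95.
18. T. E. Duncan, SIAM J. Appl. Math. 19 (1970) 215.
19. F. G. Tricomi, *Integral Equations*, Interscience, 1957, Chapter 4.
20. L. Dümbgen, V. G. Spokoiny, Ann. Statist. 29 (2001) 124.
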